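\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bC}{{\bf C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\centerline{\Large\bf A Short Proof of the Rigidity and Vanishing}
\vskip 2mm
\centerline{\Large\bf Theorems in $K$-Theory}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a short topological proof of the theorems of Liu, Ma
and Zhang on the rigidity and vanishing of families of elliptic genera in
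equivariant $K$-theory, torsion included. We also show that a variant which
they state under a weaker hypothesis is false, and we prove that variant after
inverting one integer.\\

{\bf 0 Introduction}.
Witten [{\bf W}] predicted that certain twisted Dirac operators on a spin
manifold with a circle action are rigid, meaning that the circle acts trivially
on their indices. The first proofs are due to Taubes [{\bf T}] and to Bott and
Taubes [{\bf BT}]. Liu [{\bf Liu1, 2}] gave a proof by modular invariance and
found vanishing theorems of the same type.

For a fibration $M\to B$ with a fibrewise circle action, the index lies in
$K_{S^1}(B)=K(B)[z,z^{-1}]$. The family is called {\em rigid on the equivariant
$K$-theory level} if its index lies in $K(B)$. Liu and Ma [{\bf LM}] proved
rigidity and vanishing for the Chern character of the index. The stronger
statements in $K_{S^1}(B)$ are the main results of Liu, Ma and Zhang
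[{\bf LMZ}, Theorems 2.1--2.3]. We refer throughout to the arXiv version of
that paper.

The proof in [{\bf LMZ}] begins with an analytic localization theorem. It then
constructs Spin$^c$ Dirac operators on the fixed sets $M(n)$ of the subgroups
$\bZ_n\subset S^1$, and follows orientations, gradings and roots of line
bundles through a sequence of shift operators. Later work on the $K$-theory
level, such as [{\bf LMZ2}] and [{\bf LY}], uses the same method. The argument
of Liu and the cohomological proofs in [{\bf R}], [{\bf AB}], [{\bf An}] and
[{\bf V}] use complex coefficients, so they do not see the torsion of $K(B)$.

Our proof has three steps.
\begin{enumerate}
\item We use the ordinary localization theorem, inverting only the polynomials
$1-z^v$. This loses no torsion.
\item For each rational $s$, we show that the substitution $z\mapsto q^sz$ turns
the fixed point data of the Witten bundle into the fixed point data of another
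$K$-theory class on $M$. The class is built on a flag bundle over $M(n)$, where
$n$ is the denominator of $s$. There every bundle is a sum of line bundles, and
the one correction needed is a line bundle supplied by a Gysin sequence.
\item The least power of $q$ in the index of this class is a concave function
of $s$. Comparing $s=0$ with $s=1$ gives both rigidity and vanishing.
\end{enumerate}
No analysis enters beyond the family index theorem. We never orient $M(n)$ or
give it a Spin$^c$ structure, and the parity of $n$ plays no role. All the
operators are treated together.

Several ingredients are borrowed. The passage to $M(n)$ is the idea of
[{\bf T}] and [{\bf BT}]. The work closest to our second step is Ando's
[{\bf An}]. He organizes the transfer argument, over $\bC$, by connected
centralizers in the spin group and theta functions for its cocharacter lattice.
Pushing forward from a flag bundle is Atiyah's device [{\bf A}]. The third step
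is the usual count of zeros by Newton polygons, and it replaces the function
theory of [{\bf BT}] and [{\bf Liu2}]. What we add is the integral construction
of Section 4, in particular Lemma \ref{line}.

In [{\bf LMZ}, Theorem 2.4] the same conclusions are asserted under a weaker
hypothesis. That assertion cannot be proved, because it fails for the family
${\bf RP}^2\times{\bf CP}^1\to{\bf RP}^2$. We give the example, and we show
that the weaker hypothesis does suffice once the order of the torsion of
$H^2(M^{S^1})$ is inverted.

Section 1 contains the localization formula. Section 2 states the main theorems
and reduces them to two propositions, which are proved in Sections 3 and 4.
Section 5 treats the weaker hypothesis, and nothing before it depends on it.
All cohomology has integer coefficients.

\section{\normalsize A localization formula for the equivariant family index}

In Section 1.1 we express the family index in terms of the fixed point set. In
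Section 1.2 we introduce the series to which the formula will be applied.

\subsection{\normalsize The fixed point formula}

Let $\pi:M\to B$ be a smooth fibration of compact manifolds whose fibre $X$ is
closed and of dimension $2l$. Let $S^1$ act on $M$, preserving each fibre, and
suppose that the vertical tangent bundle $TX$ has an $S^1$-equivariant spin
structure. Write $D^X$ for the family of Dirac operators and $z$ for the
standard character of $S^1$. If $S^1$ acts trivially on a compact space $Y$,
then $K_{S^1}(Y)=K(Y)[z^{\pm1}]$ by [{\bf S}, Proposition 2.2].

We use the push-forward $f_!$ along $K$-oriented equivariant maps. It is
functorial and satisfies the projection formula. For a fibre bundle it commutes
with base change and equals the index of the fibrewise Dirac operator. This is
the family index theorem [{\bf AS}]; see [{\bf EM}] for the equivariant form.
Thus $\Ind(D^X\otimes\xi)=\pi_!\xi$.

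The subscript ``loc'' will mean that the elements $1-z^v$, $v\ne0$, have been
inverted. Their highest and lowest coefficients are $\pm1$, so
\begin{equation}\label{inj}
A[z^{\pm1}]\longrightarrow A[z^{\pm1}]_\loc
\quad\text{is injective for every abelian group }A.
\end{equation}
For a compact $S^1$-manifold $Y$, the localization theorem [{\bf S}, \S4] says
that restriction is an isomorphism
\begin{equation}\label{segal}
K_{S^1}(Y)_\loc\simeq K_{S^1}(Y^{S^1})_\loc .
\end{equation}
No integer needs to be inverted here. Indeed, the complement of a tubular
neighbourhood of $Y^{S^1}$ is covered by finitely many invariant sets, each of
which maps to an orbit $S^1/\bZ_v$ and so has its $K$-theory killed by $1-z^v$.

Let $j_\alpha:F_\alpha\to M$ be the components of $F=M^{S^1}$. Give the normal
bundle of $F_\alpha$ the complex structure with positive weights,
$N_\alpha=\bigoplus_{v>0}N_v$, and put
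\[
d_\alpha=\sum_v v\dim N_v,\qquad E_\alpha=z^{d_\alpha/2}\Lambda_{-1}(N_\alpha^*).
\]
The integer $d_\alpha$ is even because the action lifts to the spin structure.
The class $E_\alpha$ is invertible after localization, since it differs from
$z^{d_\alpha/2}\prod_v(1-z^{-v})^{\dim N_v}$ by a nilpotent element.

\begin{lemma}\label{fixed}
There are additive maps $\rho_\alpha:K(F_\alpha)\to K(B)$ such that, for all
$\xi\in K_{S^1}(M)$,
\[
\Ind(D^X\otimes\xi)=\sum_\alpha\rho_\alpha\bigl(\xi|_{F_\alpha}/E_\alpha\bigr)
\quad\text{in }K(B)[z^{\pm1}]_\loc ,
\]
where $\rho_\alpha$ is extended linearly over $\bZ[z^{\pm1}]_\loc$.
\end{lemma}

\pf By (\ref{segal}),
$\xi=\sum_\alpha j_{\alpha!}\bigl(\xi|_{F_\alpha}/\Lambda_{-1}(N_\alpha^*)\bigr)$,
since the two sides agree on $F$. The spin structure of $TX$ and the complex
structure of $N_\alpha$ induce a $K$-orientation of $F_\alpha\to B$ with
determinant line $(\det N_\alpha)^{-1}$. The circle acts on its spinors by the
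scalar $z^{-d_\alpha/2}$. Hence $\pi_!j_{\alpha!}=z^{-d_\alpha/2}\rho_\alpha$,
where $\rho_\alpha$ is the nonequivariant push-forward. \qed

\subsection{\normalsize Entire series and a common denominator}

For an abelian group $A$, let $A\{q\}=\bigcup_{N\ge1}A((q^{1/N}))$. Maps of
coefficient groups are applied to such series term by term. The {\em leading
coefficient} of a nonzero series is the coefficient of its least power of $q$.

Call $f=\sum a_{m,h}q^mz^h\in A[z^{\pm1}]\{q\}$ {\em entire} if, for all real
$s$ and $C$, only finitely many nonzero terms satisfy $m+sh\le C$. For such $f$
and $s\in\bQ$ we may substitute $q^sz$ for $z$:
\[
\sigma_sf=\sum a_{m,h}q^{m+sh}z^h\in A[z^{\pm1}]\{q\}.
\]
Products of entire series are entire. The map $\sigma_s$ is injective, respects
products, and commutes with additive maps of coefficient groups. An entire
series $\Delta$ with integer coefficients will be called {\em monic} if, for
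every $s\in\bQ$, the leading coefficient of $\sigma_s\Delta$ is a Laurent
polynomial whose highest and lowest coefficients are $\pm1$.

Exterior and symmetric powers of a real bundle are those of its
complexification. An equivariant bundle $E$ on $F_\alpha$ has finitely many
weights, so $\bigotimes_{m\ge1}\Lambda_{\pm q^m}(E)$ and
$\bigotimes_{m\ge1}\Lambda_{\pm q^{m-1/2}}(E)$ are entire. In particular, so is
\[
\Pi_\alpha=E_\alpha\otimes\bigotimes_{m\ge1}\Lambda_{-q^m}(TX|_{F_\alpha}).
\]

\begin{lemma}\label{denom}
There are a monic series $\Delta$ and entire series $C_\alpha$ with coefficients
in $K(F_\alpha)$ such that $\Pi_\alpha C_\alpha=\Delta$ for every $\alpha$.
\end{lemma}

\pf Let $\Delta_\alpha$ be obtained from $\Pi_\alpha$ by replacing each
coefficient in $K(F_\alpha)$ by its rank. It is a power of $z$ times a product
of binomials $1-q^mz^v$ with $(m,v)\ne(0,0)$. Each binomial is monic, and after
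applying $\sigma_s$ all but finitely many have leading term $1$. So
$\Delta_\alpha$ is monic. The classes of rank zero form a nilpotent ideal of
$K(F_\alpha)$, so $(\Delta_\alpha-\Pi_\alpha)^r=0$ for large $r$. Expanding, we
see that $\Pi_\alpha$ divides $\Delta_\alpha^r$ in the ring of entire series.
Take $\Delta=\prod_\alpha\Delta_\alpha^r$. \qed

\section{\normalsize Family rigidity and vanishing theorems}

We keep the notation of Section 1. The theorems are stated in Section 2.1 and
the two intermediate results in Section 2.2. In Section 2.3 we deduce the
former from the latter.

\subsection{\normalsize Statement of the theorems}

Let $V$ be a real vector bundle of rank $2k$ on $M$ with an $S^1$-equivariant
spin structure. Let $\Theta_V$ be any one of the four series
\begin{equation}\label{four}
\bigl(S^+(V)\pm S^-(V)\bigr)\otimes\bigotimes_{m\ge1}\Lambda_{\pm q^m}(V),
\qquad \bigotimes_{m\ge1}\Lambda_{\pm q^{m-1/2}}(V),
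\end{equation}
where the two signs in the first expression agree. We allow $V=0$, and then
$\Theta_V=1$. Put
\[
W=\Theta_V\otimes\bigotimes_{m\ge1}\Sym_{q^m}(TX)\in K_{S^1}(M)[[q^{1/2}]].
\]
Let $u\in H^2(BS^1)$ be the first Chern class of $z$, and let
\[
\kappa=\tfrac12p_1(V)_{S^1}-\tfrac12p_1(TX)_{S^1}\in H^4_{S^1}(M).
\]

\begin{thm}\label{main}
Suppose that $\kappa=eu^2$ with $e\in\bZ$.

(a) If $e=0$, then $D^X\otimes W$ is rigid on the equivariant $K$-theory level.
That is, every coefficient of $\Ind(D^X\otimes W)$ lies in $K(B)$.

(b) If $e<0$, then every coefficient of $\Ind(D^X\otimes W)$ is zero in
$K_{S^1}(B)$.
\end{thm}

Part (a) is [{\bf LMZ}, Theorem 2.1(b)], and its case $V=TX$ gives
[{\bf LMZ}, Theorem 2.1(a)]. Part (b) is [{\bf LMZ}, Theorem 2.2]. The next two
statements are [{\bf LMZ}, Theorem 2.3 and Corollary 2.1].

\begin{thm}\label{loop}
Suppose that $M$ is connected, that the action is nontrivial, and that
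$\frac12p_1(TX)_{S^1}=-eu^2$ with $e\in\bZ$. Then
$\Ind\bigl(D^X\otimes\bigotimes_{m\ge1}\Sym_{q^m}(TX)\bigr)=0$ in
$K_{S^1}(B)[[q]]$.
\end{thm}

\begin{cor}\label{s3}
The same conclusion holds if $M$ is connected, $\frac12p_1(TX)=0$, and the
circle action is nontrivial and is the restriction of a fibrewise $S^3$-action
preserving the spin structure.
\end{cor}

\subsection{\normalsize Two intermediate results}

On $F_\alpha$ we have $W\Pi_\alpha=E_\alpha\Theta_V$. The first result says that
this equation can still be solved on $M$ after $\Pi_\alpha$ and $\Theta_V$ have
been shifted. It is proved in Section 4.

\begin{prop}\label{transfer}
Suppose that $\kappa=eu^2$. For each $s\in\bQ$ there is a series
$\xi_s\in K_{S^1}(M)\{q\}$ such that, for every $\alpha$,
\begin{equation}\label{xi}
\xi_s|_{F_\alpha}\cdot\sigma_s\Pi_\alpha=E_\alpha\cdot\sigma_s(\Theta_V|_{F_\alpha}).
\end{equation}
One may take $\xi_0=W$ and $\xi_1=q^{-e}z^{-2e}W$.
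\end{prop}

The second result is pure algebra. It is proved in Section 3.

\begin{prop}\label{newton}
Let $A$ be an abelian group, $J\in A[z^{\pm1}]\{q\}$ an entire series, and
$\Delta$ a monic series. Suppose that for each rational $s\in[0,1]$ there is
$I_s\in A[z^{\pm1}]\{q\}$ with
\[
\sigma_sJ=\sigma_s\Delta\cdot I_s,
\]
and that $I_1=q^{-e}z^{-2e}I_0$. If $e=0$, then $I_0\in A\{q\}$. If $e<0$, then
$I_0=0$.
\end{prop}

\subsection{\normalsize Proof of Theorems \ref{main} and \ref{loop}}

Take $\Delta$ and $C_\alpha$ from Lemma \ref{denom} and $\xi_s$ from Proposition
\ref{transfer}. Put
\[
J=\sum_\alpha\rho_\alpha(\Theta_V|_{F_\alpha}\cdot C_\alpha),\qquad
I_s=\Ind(D^X\otimes\xi_s).
\]
The series $J$ is entire. By Lemma \ref{fixed} and (\ref{xi}),
\[
\sigma_s\Delta\cdot I_s
=\sum_\alpha\rho_\alpha\Bigl(\frac{\xi_s|_{F_\alpha}\cdot\sigma_s\Pi_\alpha}{E_\alpha}
\,\sigma_sC_\alpha\Bigr)=\sigma_sJ .
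\]
By (\ref{inj}) this holds in $K(B)[z^{\pm1}]\{q\}$. Also
$I_0=\Ind(D^X\otimes W)$ and $I_1=q^{-e}z^{-2e}I_0$. Proposition \ref{newton}
with $A=K(B)$ now gives Theorem \ref{main}.

In Theorem \ref{loop}, if $F$ is empty, the index vanishes by Lemma \ref{fixed}
and (\ref{inj}). Otherwise we restrict the hypothesis to a fixed point and get
$-2e=\sum_vv^2\dim N_v$. This is positive, since $M$ is connected and the action
is nontrivial. So Theorem \ref{main}(b) applies with $V=0$.

Corollary \ref{s3} follows by an observation which [{\bf LMZ}] attribute to
Dessai. Since $BS^3$ is $3$-connected and $M$ is connected, the kernel of
$H^4_{S^3}(M)\to H^4(M)$ is the image of $H^4(BS^3)$. Hence
$\frac12p_1(TX)_{S^1}$ is a multiple of $u^2$. \qed

\section{\normalsize Proof of Proposition \ref{newton}}

If $e=0$, let $I^0\in A\{q\}$ be the coefficient of $z^0$ in $I_0$. Replacing
$J$ by $J-\Delta I^0$ and each $I_s$ by $I_s-I^0$ preserves the hypotheses, so we
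may assume $I^0=0$. In both cases we must now show that $I_0=0$. Suppose not.

For nonzero $f\in A[z^{\pm1}]\{q\}$, let $\ord f$ be the least exponent of $q$.
Let $h^+(f)\ge h^-(f)$ be the greatest and least exponents of $z$ in the leading
coefficient. If $f=\sum a_{m,h}q^mz^h$ is entire, put
\[
\nu_f(s)=\min\{m+sh:\ a_{m,h}\ne0\},\qquad s\in{\bf R}.
\]
On a bounded interval only finitely many terms can attain this minimum. So
$\nu_f$ is continuous and piecewise linear, with corners at rational points. At
a rational $s$ its value is $\ord\sigma_sf$, its left slope is $h^+(\sigma_sf)$,
and its right slope is $h^-(\sigma_sf)$.

Because $\Delta$ is monic, each of $\ord$, $h^+$ and $h^-$ is additive on the
product $\sigma_s\Delta\cdot I_s$, whatever torsion $A$ may have. In particular
$J\ne0$, and hence every $I_s$ is nonzero. At each rational $s\in[0,1]$, the
function $g=\nu_J-\nu_\Delta$ therefore has value $\ord I_s$, left slope
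$h^+(I_s)$ and right slope $h^-(I_s)$. Since $h^+\ge h^-$, the function $g$ is
concave on $[0,1]$, and so
\[
h^+(I_1)\le g(1)-g(0)\le h^-(I_0).
\]
The relation $I_1=q^{-e}z^{-2e}I_0$ gives $g(1)-g(0)=-e$ and
$h^+(I_1)=h^+(I_0)-2e$. Therefore
\[
-e\le h^-(I_0)\le h^+(I_0)\le e .
\]
This is impossible if $e<0$. If $e=0$, it says that the leading coefficient of
$I_0$ is a nonzero multiple of $z^0$, which contradicts $I^0=0$. \qed

\section{\normalsize Proof of Proposition \ref{transfer}}

In Section 4.1 we write the shifted Witten bundle as a character of a torus. In
Section 4.2 we reduce the structure group to this torus on a flag bundle over
$M(n)$. Section 4.3 constructs a line bundle there, and Section 4.4 constructs
$\xi_s$.

\subsection{\normalsize Shifted characters}

Let $G={\rm Spin}(2l)\times{\rm Spin}(2k)$, omitting a factor of rank zero, and
let $T$ be its standard maximal torus. Let $x_1,\dots,x_l$ and $y_1,\dots,y_k$ be
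the characters by which $T$ rotates the coordinate planes of the two vector
representations. The lattice $\check T={\rm Hom}(S^1,T)$ consists of the integer
vectors $\lambda=(\lambda_1,\dots,\lambda_l;\lambda'_1,\dots,\lambda'_k)$ for
which $\sum\lambda_i$ and $\sum\lambda'_j$ are even. Put
\[
\langle\lambda,\mu\rangle=\sum_j\lambda'_j\mu'_j-\sum_i\lambda_i\mu_i,\qquad
Q(\lambda)=\tfrac12\langle\lambda,\lambda\rangle,\qquad
t^\gamma=\prod_jy_j^{\gamma'_j}\prod_ix_i^{-\gamma_i}.
\]
Thus $Q$ is an integral quadratic form on $\check T$, and for
$\gamma\in\check T$ the character $t^\gamma$ has weight
$\langle\gamma,\cdot\rangle$.

The character of $\Theta_V$ is $\prod_j\chi(y_j)$, where $\chi(y)$ is the
corresponding one of
\[
(y^{1/2}\pm y^{-1/2})\prod_{m\ge1}(1\pm q^my)(1\pm q^my^{-1}),\qquad
\prod_{m\ge1}(1\pm q^{m-1/2}y)(1\pm q^{m-1/2}y^{-1}).
\]
Reindexing the product gives $\chi(qy)=\pm q^{-1/2}y^{-1}\chi(y)$ in each case.
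Hence, for $r\in\bQ$ and $b\in\bZ$,
\begin{equation}\label{period}
\chi(q^{r+b}y)=(\pm1)^b\,q^{(r^2-(r+b)^2)/2}\,y^{-b}\chi(q^ry).
\end{equation}
Let $\vartheta(x)=\prod_{m\ge1}(1-q^mx)(1-q^mx^{-1})$. Then
$\theta(x)=(x^{1/2}-x^{-1/2})\vartheta(x)$ is one of these four functions. For
$r\in\bQ$ define
\begin{equation}\label{psi}
\psi_r(x)=\frac{x^{1/2}-x^{-1/2}}{\theta(q^rx)}
=\frac{1-x^{-1}}{q^{r/2}(1-q^{-r}x^{-1})\,\vartheta(q^rx)} .
\end{equation}
Then $\psi_{-r}(x^{-1})=\psi_r(x)$ and $\psi_0=1/\vartheta$. If $r\notin\bZ$, each
binomial in the last denominator contains a nonzero power of $q$, so that
denominator is a unit of $\bZ[x^{\pm1}]\{q\}$. If $r\in\bZ$, then (\ref{period})
shows that $\psi_r$ is $\psi_0$ times a signed monomial. So
$\psi_r\in\bZ[x^{\pm1}]\{q\}$ for all $r$. For $\lambda\in\check T\otimes\bQ$ put
\[
\Psi_\lambda=\prod_j\chi(q^{\lambda'_j}y_j)\prod_i\psi_{\lambda_i}(x_i)\in R(T)\{q\}.
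\]

\begin{lemma}\label{char}
(i) $\Psi_0$ is the character of $W$.

(ii) $\Psi_\lambda$ is divisible in $R(T)\{q\}$ by
$\prod_{\lambda_i\notin\bZ}(1-x_i^{-1})$.

(iii) $\Psi_{\lambda+\gamma}=q^{Q(\lambda)-Q(\lambda+\gamma)}\,t^{-\gamma}\,\Psi_\lambda$
for $\gamma\in\check T$.
\end{lemma}

\pf Parts (i) and (ii) follow from the remarks after (\ref{psi}). For (iii),
apply (\ref{period}) to each factor. The signs cancel because $\sum\gamma_i$ and
$\sum\gamma'_j$ are even. \qed

\subsection{\normalsize A flag bundle over $M(n)$}

Write $s=a/n$ in lowest terms with $n\ge1$, and let $\zeta=\exp(2\pi i/n)$. Fix a
component $M'$ of the fixed set $M(n)$ of $\zeta$, and let $N'$ be its normal
bundle in $M$.

The two spin structures form an $S^1$-equivariant principal $G$-bundle
$P\to M$. For $p\in P|_{M'}$ write $\zeta p=p\,g(p)$, so that $g(p)^n=1$. There
are only finitely many conjugacy classes of such elements and $M'$ is connected,
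so all the $g(p)$ lie in one class. This class contains $\lambda(\zeta)$ for some
$\lambda\in\check T$, which we fix. For $n=1$ we take $\lambda=0$.

Let $H$ be the centralizer of $\lambda(\zeta)$ in $G$. It contains $T$. It is
connected, because the centralizer of any element of a simply connected compact
Lie group is connected [{\bf Bo}] and ${\rm Spin}(2)$ is abelian. The set
\[
P'=\{p\in P|_{M'}:\ \zeta p=p\,\lambda(\zeta)\}
\]
is an $S^1$-invariant principal $H$-bundle over $M'$. Let
\[
\varphi:Z=P'/T\longrightarrow M'.
\]
Its fibre is the flag manifold $H/T$, to which we give an invariant complex
structure. The structure sheaf of $H/T$ has no higher cohomology and its sections
are the constants. Hence (cf. [{\bf A}, \S4])
\begin{equation}\label{one}
\varphi_!1=1\quad\text{in }K_{S^1}(M').
\end{equation}

Since $P'\to Z$ is an equivariant principal $T$-bundle, each character of $T$
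defines an equivariant line bundle on $Z$, which we denote by the same symbol.
As real bundles, $\varphi^*TX=\bigoplus_ix_i$, and $\zeta$ acts on $x_i$ by
$\zeta^{\lambda_i}$. Therefore
\begin{equation}\label{normal}
\varphi^*N'=\bigoplus_{n\nmid\lambda_i}x_i .
\end{equation}
Let $c\in H^2_{S^1}(Z)\otimes\check T$ be the equivariant Chern class of
$P'\to Z$. The universal class $\frac12p_1$ restricts on the maximal torus to
half the sum of the squares of the Chern roots, so $\varphi^*\kappa=Q(c)$. Also
$c_1(t^\gamma)=\langle\gamma,c\rangle$.

Let $Z'$ be a component of $Z^{S^1}$. The circle acts on $P'|_{Z'}$ by
$zp=p\,\mu(z)$ for some $\mu\in\check T$. Since $\mu(\zeta)=\lambda(\zeta)$,
\begin{equation}\label{gamma}
\mu=\lambda+n\gamma\quad\text{with }\gamma\in\check T .
\end{equation}
Both $\mu$ and $\gamma$ depend on $Z'$. We have $c|_{Z'}=c_0+\mu u$, where $c_0$
is the nonequivariant Chern class. The hypothesis gives $Q(c_0+\mu u)=eu^2$ in
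$H^*(Z')[u]$. Comparing the coefficients of $u^2$ and of $u$, we obtain
\begin{equation}\label{anom}
Q(\mu)=e,\qquad \langle\mu,c_0\rangle=0 .
\end{equation}

\subsection{\normalsize A line bundle on $Z$}

By Lemma \ref{char}(iii), the series $\Psi_{s\mu}$ on the various components $Z'$
differ from the single series $\Psi_{s\lambda}$ by powers of $q$ and of the line
bundles $t^\gamma$. We now show that these line bundles extend together over $Z$.
We use the fact that, on a compact $S^1$-manifold, $c_1$ is a bijection from
isomorphism classes of equivariant line bundles to $H^2_{S^1}$
([{\bf HY}], [{\bf GGK}, Appendix C]).

\begin{lemma}\label{line}
There is an equivariant line bundle $\cL$ on $Z$ such that
$\cL|_{Z'}\simeq t^\gamma|_{Z'}$ for every component $Z'$ of $Z^{S^1}$, with
$\gamma$ as in (\ref{gamma}). For $n=1$ one may take $\cL=z^{2e}$.
\end{lemma}

\pf If $n=1$, then $\gamma=\mu$, and $\langle\mu,c_0+\mu u\rangle=2eu$ by
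(\ref{anom}). This proves the last assertion.

In general, let the torus $\Gamma=S^1\times S^1$ act on $P'$ by
\[
(w,z)\cdot p=w^{1/n}\,p\,\lambda(w^{-1/n}z).
\]
By the definition of $P'$, this does not depend on the choice of the root
$w^{1/n}$. The action commutes with $T$, and the subgroup $\{(z^n,z)\}$ acts as
the original circle. Write $H^*(B\Gamma)=\bZ[\bar u,u]$, where $\bar u$ and $u$
are the Chern classes of $w$ and $z$, and put $\delta=\bar u-nu$. The original
circle is the kernel of the character $wz^{-n}$, so there is an exact Gysin
sequence
\[
H^2_\Gamma(Z)\stackrel{\delta}{\longrightarrow}H^4_\Gamma(Z)
\longrightarrow H^4_{S^1}(Z).
\]
Let $\tilde c$ be the $\Gamma$-equivariant Chern class of $P'\to Z$. The class
$Q(\tilde c)-eu^2$ maps to $\varphi^*\kappa-eu^2=0$. Hence
\begin{equation}\label{b}
Q(\tilde c)-eu^2=\delta\,b\quad\text{for some }b\in H^2_\Gamma(Z).
\end{equation}
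Let $\cL$ be the line bundle whose Chern class is the image of $b$ in
$H^2_{S^1}(Z)$.

The torus $\Gamma$ fixes $Z'$, and by (\ref{gamma}) it acts on $P'|_{Z'}$ by
$p\mapsto p\,\gamma(w)\lambda(z)$. So in the polynomial ring
$H^*_\Gamma(Z')=H^*(Z')[u,\delta]$ we have
\[
\tilde c=c_0+\gamma\bar u+\lambda u=(c_0+\mu u)+\gamma\delta ,
\]
and (\ref{b}) becomes
\[
\bigl(Q(c_0+\mu u)-eu^2\bigr)+\delta\,\langle\gamma,c_0+\mu u\rangle
+\delta^2Q(\gamma)=\delta\,b|_{Z'} .
\]
The coefficients of $\delta$ give
$b|_{Z'}\equiv\langle\gamma,c_0+\mu u\rangle$ modulo $\delta$. That is,
$c_1(\cL|_{Z'})=c_1(t^\gamma|_{Z'})$ in $H^2_{S^1}(Z')$. \qed

\subsection{\normalsize Construction of $\xi_s$}

Define
\[
\Omega=q^{s^2(Q(\lambda)-e)}\,\cL^{-a}\,\Psi_{s\lambda}\in K_{S^1}(Z)\{q\}.
\]
On a component $Z'$ of $Z^{S^1}$ we have $s\mu=s\lambda+a\gamma$. So Lemma
\ref{char}(iii), Lemma \ref{line} and (\ref{anom}) give
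\begin{equation}\label{omega}
\Omega|_{Z'}=\Psi_{s\mu}|_{Z'} .
\end{equation}

a) {\em The series $\varphi_!\Omega$ extends to $M$.} Since $a$ is prime to $n$,
we have $s\lambda_i\notin\bZ$ exactly when $n\nmid\lambda_i$. By Lemma
\ref{char}(ii),
\[
\Omega=\Omega'\prod_{n\nmid\lambda_i}(1-x_i^{-1})
\quad\text{with }\Omega'\in K_{S^1}(Z)\{q\}.
\]
The product is the restriction to the zero section of the Thom class $\cal U$ of
the complex bundle (\ref{normal}). Push the compactly supported series
$\Omega'\,\cal U$ forward along the $H/T$-bundle $\varphi^*N'\to N'$. Identify
$N'$ with an invariant tubular neighbourhood of $M'$ that meets no other
component of $M(n)$, and extend by zero to $M$. By base change, the resulting
series restricts to $\varphi_!\Omega$ on $M'$. It restricts to zero on the rest
of $M(n)$.

Let $\xi_s$ be the sum of these series over all components $M'$. For $s=0$ and
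$s=1$ we have $n=1$, $\lambda=0$ and $\cL=z^{2e}$. Then $\Omega$ is $\varphi^*W$
and $q^{-e}z^{-2e}\varphi^*W$ respectively. By (\ref{one}), $\xi_0=W$ and
$\xi_1=q^{-e}z^{-2e}W$.

\medskip
b) {\em The series $\xi_s$ satisfies (\ref{xi}).} Let $F_\alpha\subset M'$, and
let $Z'$ be a component of $Z^{S^1}$ lying over $F_\alpha$. On $Z'$ the line
bundle $x_i$ has weight $\mu_i$. For $\mu_i\ne0$, let $\tilde x_i$ be whichever of
$x_i^{\pm1}$ has the positive weight $|\mu_i|$. Then
$\varphi^*N_\alpha=\bigoplus_{\mu_i\ne0}\tilde x_i$ on $Z'$, and
\[
\varphi^*E_\alpha=\prod_{\mu_i\ne0}z^{|\mu_i|/2}(1-\tilde x_i^{-1}),\qquad
\varphi^*\Pi_\alpha=\prod_{\mu_i=0}\vartheta(x_i)
\prod_{\mu_i\ne0}z^{|\mu_i|/2}(1-\tilde x_i^{-1})\vartheta(\tilde x_i).
\]
Put $r_i=s|\mu_i|$. The substitution $\sigma_s$ multiplies $z^{|\mu_i|/2}$ by
$q^{r_i/2}$ and $\tilde x_i$ by $q^{r_i}$. Moreover
$\psi_{s\mu_i}(x_i)=\psi_{r_i}(\tilde x_i)$. So (\ref{psi}) and
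$\psi_0\vartheta=1$ give, one factor at a time,
\[
\varphi^*(\sigma_s\Pi_\alpha)\prod_i\psi_{s\mu_i}(x_i)=\varphi^*E_\alpha .
\]
Multiply this by
$\varphi^*\sigma_s(\Theta_V|_{F_\alpha})=\prod_j\chi(q^{s\mu'_j}y_j)$ and use
(\ref{omega}). We find that
\[
\Omega\cdot\varphi^*(\sigma_s\Pi_\alpha)
=\varphi^*\bigl(E_\alpha\cdot\sigma_s(\Theta_V|_{F_\alpha})\bigr)
\]
on every such $Z'$. By (\ref{segal}), the same equation holds in
$K_{S^1}(\varphi^{-1}F_\alpha)_\loc\{q\}$. Now apply $\varphi_!$. Base change,
the projection formula and (\ref{one}) give (\ref{xi}) after localization, and
(\ref{inj}) removes the localization.

This proves Proposition \ref{transfer}, and with it the results of Section 2.1.
\qed

\section{\normalsize The weaker hypothesis}

Put $\bZ_\infty=S^1$ and $M(\infty)=F$. In [{\bf LMZ}, Theorem 2.4] the
conclusions of Theorem \ref{main} are stated under the following condition, which
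is (2.6) there.

\medskip
\noindent$(*)$\quad For each $1<n\le\infty$, the image of $\kappa-eu^2$ in
$H^4(M(n)\times B\bZ_n)$ is the pull-back of the nonequivariant class
$\frac12p_1(V-TX)|_{M(n)}$.

\medskip
Section 5.1 shows that $(*)$ is not enough, and Section 5.2 shows what it does
imply.

\subsection{\normalsize A counterexample}

\begin{prop}\label{counter}
There is a family satisfying $(*)$ with $e=0$ for which
$D^X\otimes(S^+(V)-S^-(V))$ is not rigid on the equivariant $K$-theory level.
\end{prop}

This operator is the coefficient of $q^0$ for one of the series (\ref{four}), so
the proposition contradicts [{\bf LMZ}, Theorem 2.4(i)].

\medskip
\pf Let $B={\bf RP}^2$, let $L$ be the nontrivial complex line bundle on $B$, and
put $\beta=c_1(L)$. Then $L^2=1$, $2\beta=0$ and $\beta^2=0$, and $1-L\ne0$ in
$K(B)$. Let $M=B\times{\bf CP}^1$, with the circle acting on ${\bf CP}^1$ through
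${\rm diag}(z,z^{-1})\in SU(2)$. Let $\eta={\cal O}(1)$ and let $\omega$ be its
equivariant Chern class, so that $\omega^2=u^2$. The square root $\eta$ of $TX$
defines an equivariant spin structure. Let $V$ be the real bundle underlying
\[
\eta\oplus L\eta\oplus z\oplus Lz ,
\]
with the spin structure defined by the square root $L\eta z$ of the determinant.
The formula for $\frac12p_1$ on the maximal torus gives
\[
\tfrac12p_1(V)_{S^1}=\omega^2+u^2+\beta^2+\beta(\omega+u),\qquad
\tfrac12p_1(TX)_{S^1}=2\omega^2 .
\]
Hence $\kappa=\beta(\omega+u)$.

For $3\le n\le\infty$ we have $M(n)=F$, which consists of two copies of $B$. On
them $\omega=\pm u$, so $\kappa|_F=0$ and $(*)$ holds with $e=0$. For $n=2$ we
have $M(2)=M$. The group $\bZ_2$ acts trivially on $L$ and on $\eta z$, so the
image of $\kappa=c_1(L)c_1(\eta z)$ in $H^4(M\times B\bZ_2)$ is pulled back from
$M$. Thus $(*)$ holds in this case too.

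On the other hand,
\[
S^+(V)-S^-(V)=\bigl(\eta-1-L+L\eta^{-1}\bigr)\,z^{-1}(z-1)(Lz-1).
\]
The Dirac operator of ${\bf CP}^1$ twisted by $\eta$, $1$, $\eta^{-1}$ has
equivariant index $1$, $0$, $-1$ respectively. Since $L(1-L)=-(1-L)$,
\[
\Ind\bigl(D^X\otimes(S^+(V)-S^-(V))\bigr)=(1-L)\,z^{-1}(z-1)(Lz-1)
=(1-L)(z^{-1}-z).
\]
This does not lie in $K(B)$. \qed

{\bf Remark 5.1.} In [{\bf LMZ}, Lemma 4.3], roots of line bundles on $M(n)$ are
compared formally with line bundles on $F$, although a root is determined only up
to torsion. Lemma \ref{line} avoids this ambiguity by using the
$S^1$-equivariant equation $\kappa=eu^2$ on $M(n)$.

\subsection{\normalsize A corrected statement}

\begin{thm}\label{weak}
Assume $(*)$, and let $\tau$ be the order of the torsion subgroup of $H^2(F)$.
Then the conclusions of Theorem \ref{main} hold in
$K_{S^1}(B)\otimes\bZ[1/\tau]$. In particular, they hold in $K_{S^1}(B)$ if
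either $H^2(F)$ or $K(B)$ is torsion free.
\end{thm}

\pf The equation $\kappa=eu^2$ was used only in (\ref{anom}) and in Lemma
\ref{line}. The case $n=\infty$ of $(*)$ gives (\ref{anom}), and hence Lemma
\ref{line} for $n=1$. For $n>1$ it suffices to find $\cL$ such that
$\cL|_{Z'}=t^\gamma$ in $K_{S^1}(Z')\otimes\bZ[1/\tau]$ for all $Z'$. The rest of
the proof then applies with $\tau$ inverted. We may assume that $Z^{S^1}$ is not
empty.

Let $c_0$ now denote the nonequivariant Chern class on all of $Z$. By $(*)$, the
class
\[
Q(c_0+\lambda u)-eu^2-Q(c_0)=\langle\lambda,c_0\rangle u+(Q(\lambda)-e)u^2
\]
vanishes on $Z\times B\bZ_n$. By the Gysin sequence it is divisible by $nu$ in
$H^*(Z)[u]$. So $\langle\lambda,c_0\rangle=-nb_0$ for some $b_0\in H^2(Z)$. In the
Gysin sequence
\[
H^0_{S^1}(Z)\stackrel{u}{\longrightarrow}H^2_{S^1}(Z)\longrightarrow H^2(Z)
\longrightarrow H^1_{S^1}(Z)
\]
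the last group is torsion free, and $nb_0$ lifts to $-\langle\lambda,c\rangle$.
Hence $b_0$ lifts to some $b\in H^2_{S^1}(Z)$. As $Z$ is connected,
$nb+\langle\lambda,c\rangle\in\bZ u$.

On $Z'$, (\ref{gamma}) and (\ref{anom}) give
$\langle\lambda,c\rangle=2eu-n\langle\gamma,c\rangle$. Therefore
$n(b-\langle\gamma,c\rangle)|_{Z'}=ju$ for an integer $j$ independent of $Z'$.
Restriction to a point shows that $n$ divides $j$. Let $\cL$ have Chern class
$b-(j/n)u$. Then $\cL|_{Z'}=t^\gamma L'$, where $L'$ is a line bundle of finite
order with trivial action.

The manifold $Z'$ fibres over some $F_\alpha$, with fibre the flag manifold of the
centralizer of the circle $\mu$. This fibre is connected and simply connected, so
$H_1(Z')=H_1(F_\alpha)$ and $L'^{\,\tau}=1$. Thus
$(L'-1)(1+L'+\dots+L'^{\,\tau-1})=0$. The second factor is $\tau$ plus a nilpotent
element, so $L'=1$ once $\tau$ is inverted. \qed

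\end{document}
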